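\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Rc}{\mathcal R}
\newcommand{\jj}{\mathfrak j}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}

\title[Exclusion Process on Networks]{Exclusion Process on Networks:\\ Macroscopic Fluctuation Theory with a Sharp Error Term}
\author{Claude}
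\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Macroscopic fluctuation theory predicts the joint Laplace transform of the densities and currents of the symmetric exclusion process through a variational problem for deterministic profiles. We compare this prediction with the true value on an arbitrary finite network, with any number of reservoirs, on any time interval, and without taking a scaling limit. The prediction is always a lower bound. If the optimal profile stays away from $0$ and $1$ and its driving field is bounded, the prediction is also an upper bound, up to an error given by the Green function of two particles. The constant in front of this error depends neither on the network nor on the time horizon, and the order of the error cannot be improved. For the exclusion process with critical slow boundary, this determines exponentially large Laplace transforms up to a bounded factor. For long times, it gives the additivity principle for many reservoirs, with an error estimate on every network.
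\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large fluctuations of mass and current in the Symmetric Simple Exclusion Process (SSEP) on a finite network. Particles jump along bonds with symmetric rates, at most one particle occupies each site, and some bonds lead to reservoirs of prescribed densities. A basic example is the SSEP with slow boundary of Baldasso, Menezes, Neumann and Souza \cite{bmns}: a segment of length $N$, joined to two reservoirs by bonds of conductance $cN^{-\theta}$. They showed that its typical density follows the heat equation with Dirichlet, Robin or Neumann conditions, according to whether $\theta<1$, $\theta=1$ or $\theta>1$.

Atypical densities and currents are the subject of macroscopic fluctuation theory (MFT) \cite{mft}. Its mathematical basis is the large deviation principle of \cite{kov}. That principle was extended to open systems in \cite{bdgjl1}, and to slow boundaries in \cite{fgn,fgln}. For currents averaged over long times, MFT leads to the additivity principle of Bodineau and Derrida \cite{bd,bdgjl2}, which was applied to slow boundaries in \cite{dhs}. On the torus, the long time limit and the hydrodynamic limit were shown to commute in \cite{bgl}. The rigorous results in this list are limit theorems for a given sequence of lattices. They identify the logarithm of a probability up to an error $o(N^d)$.

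The theory is used far beyond this setting. Akkermans, Bodineau, Derrida and Shpielberg \cite{abds} apply it to general domains with two reservoirs, and observe numerically that it fails for small contacts in dimension three. They end by asking about finite size corrections and about systems with more than two reservoirs. Weak contacts and slow bonds are studied further in \cite{bd26,sjss}. One would therefore like to know, for a given network and a given observable, how accurate MFT is.

We answer this with a pair of inequalities. Let $X$ be any linear functional of the occupation variables and of the bond currents during $[0,T]$. Let $\Ac(X)$ be the value of the MFT variational problem, written on the network itself. We prove that
\begin{equation}\label{intro}
\Ac(X)\;\le\;\log\EE\,e^{X}\;\le\;\Ac(X)+K\int_0^T\Gamma(\gamma(t))\,dt .
\end{equation}
The first inequality always holds. In the second, $\gamma(t)$ is the local energy of the optimal profile, and $\Gamma$ measures the time that two particles spend next to each other. The constant $K$ depends only on how far the optimal profile is from $0$ and $1$ and on a bound for its driving field. No regularity of the network is assumed, and the profile may jump across a bond.

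In a box of side $N$ in $\mathbb Z^d$, for profiles varying on the macroscopic scale, the error in \eqref{intro} per unit of diffusive time is
\begin{equation}\label{gd}
O(1)\ \text{ if } d=1,\qquad O(\log N)\ \text{ if } d=2,\qquad O(N^{d-2})\ \text{ if } d\ge3,
\end{equation}
whatever the strength of the reservoirs. The main term has order $N^d$. In dimension one, this is the order of the finite size corrections predicted in \cite{adlw}. We do not identify the correction itself. For time averaged currents, \eqref{intro} gives the additivity principle with any number of reservoirs, the long time limit being taken first. The resulting formula is a classical counterpart of the circuit theory of \cite{nb}.

The lower bound rests on the theorem of Borcea, Br\"and\'en and Liggett \cite{bbl} that symmetric exclusion preserves stable polynomials, which was used for open networks by Salez \cite{salez}. We use it after tilting all the currents. Lower bounds of mean field type have been drawn from stability in counting problems \cite{gurvits,sv}.

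The upper bound is harder. It requires a Replacement Lemma that holds for every density, on every network, with the right error. Effective resistances were used to prove qualitative replacement lemmas in \cite{chen}. The orders \eqref{gd} appear in the relative entropy estimates of Jara and Menezes \cite{jm}, which refine Yau's method \cite{yau}, and our Section \ref{s4} is an $L^2$ version of their computation. Their replacement estimate contains the relative entropy, which is of the order of the volume in a large deviation regime. To avoid this term, we reveal noisy copies of the occupation variables in random order. Conditioning in order to reduce correlations is a known device \cite{montanari,rt,eldan}, also for quantum spin systems \cite{bh}. The new point is that the conditional covariances, seen as a function of a pair of sites, have finite energy for the two particle dynamics.

Section \ref{s2} contains the statements. The lower bound is proved in Section \ref{s3}. In Section \ref{s4} the upper bound is reduced to the Replacement Lemma, which is proved in Section \ref{s5}. In Section \ref{s6} we solve the MFT equations and treat many reservoirs. In Section \ref{s7} we estimate $\Gamma$ and return to the slow boundary.

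\section{Notation and main results}\label{s2}

\subsection{The Model}
A \emph{network} consists of a finite set $V$ of at least two sites, a finite and possibly empty set $R$ of reservoirs, and conductances $c_{xy}=c_{yx}\ge0$ for $x,y\in V\cup R$. We take $c_{xx}=0$, and $c_{rr'}=0$ for $r,r'\in R$. A \emph{bond} is a pair $e=\{x,y\}$ with $c_e:=c_{xy}>0$. The set of bonds is $\BB$, and $\BB_0$ is the set of \emph{interior} bonds, those contained in $V$.

Each reservoir has a density $\rho_r\in(0,1)$. Configurations $\eta\in\{0,1\}^V$ and profiles $\rho\in[0,1]^V$ are extended to $R$ by these values. The generator is
\[
L\varphi(\eta)=\sum_{x,y\in V\cup R}c_{xy}\,\eta_x(1-\eta_y)\big[\varphi(\eta^{x\to y})-\varphi(\eta)\big],
\]
where $\eta^{x\to y}$ is obtained by emptying $x$ and filling $y$, reservoirs being left unchanged. The model of \cite{bmns} has $V=\{1,\dots,N-1\}$, $R=\{0,N\}$, $\rho_0=\alpha$, $\rho_N=\beta$, unit conductances between neighbouring sites, and $c_{0,1}=c_{N-1,N}=cN^{-\theta}$.

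For a profile $\rho$ with values in $(0,1)$, let $\nu_\rho$ be the Bernoulli product measure, and put
\[
\bar\eta_x=\eta_x-\rho_x,\qquad \chi_x=\rho_x(1-\rho_x),\qquad \ell_x=\log\frac{\rho_x}{1-\rho_x}.
\]
The process starts from $\nu_{\rho^0}$, with $\rho^0\in(0,1)^V$. We write $\ell^0$ for the corresponding $\ell$, and $\Ent(\rho|\rho^0)$ for the relative entropy of $\nu_\rho$ with respect to $\nu_{\rho^0}$.

A \emph{field} is an antisymmetric function $F_{xy}$ on oriented bonds. We write $\<F,F'\>=\sum_{\{x,y\}\in\BB}F_{xy}F'_{xy}$, $(\nabla H)_{xy}=H_y-H_x$ and $(\dv F)_x=\sum_yF_{xy}$. A dot denotes the scalar product of $\RR^V$. The function $H$ is extended by zero on $R$, so that $H\cdot\dv F=-\<\nabla H,F\>$.

Let $Q_{xy}(t)$ be the net number of jumps from $x$ to $y$ up to time $t$. An \emph{observable} is a random variable
\begin{equation}\label{obs}
X=\int_0^T\<E(t),dQ(t)\>+\int_0^Tv(t)\cdot\eta(t)\,dt+h\cdot\eta(T),
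\end{equation}
where the field $E(t)$ and the vector $v(t)\in\RR^V$ are continuous in time, and $h\in\RR^V$.

\subsection{The variational problem}
The Hamiltonian of MFT on the network, and its derivatives in $F$ and in $\rho$, are
\begin{align*}
\HH(\rho,F)&=\sum_{x,y}c_{xy}\,\rho_x(1-\rho_y)\big(e^{F_{xy}}-1\big),\\
j_{xy}(\rho,F)&=c_{xy}\big\{\rho_x(1-\rho_y)e^{F_{xy}}-\rho_y(1-\rho_x)e^{-F_{xy}}\big\},\\
\Psi_x(\rho,F)&=\sum_yc_{xy}\big\{(1-\rho_y)(e^{F_{xy}}-1)+\rho_y(1-e^{-F_{xy}})\big\}.
\end{align*}
The cost per unit time of the field $F$ is $\II(\rho,F)=\<F,j(\rho,F)\>-\HH(\rho,F)$. For small $F$ and slowly varying $\rho$ it is close to $\sum_ec_e\chi F_e^2$, the cost found in \cite{kov}.

\begin{defn}
A \emph{trajectory} is a pair $(\rho,F)$, with $\rho\in C^1([0,T];(0,1)^V)$ and $F$ continuous, such that $\dot\rho=-\dv j(\rho,F)$. We set
\[
\Sc_X(\rho,F)=h\cdot\rho(T)+\int_0^T\big\{\<E,j(\rho,F)\>+v\cdot\rho-\II(\rho,F)\big\}\,dt-\Ent(\rho(0)|\rho^0).
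\]
The \emph{MFT prediction} $\Ac(X)$ is the supremum of $\Sc_X$ over all trajectories.
\end{defn}

\begin{teo}[Lower bound]\label{t1}
For every network and every observable, $\log\EE\,e^X\ge\Ac(X)$.
\end{teo}

\subsection{The error term}
The critical points of $\Sc_X$ are described by the \emph{MFT equations} for a pair $(\rho,H)$:
\begin{equation}\label{mft}
\left\{
\begin{array}{ll}
\dot\rho=-\dv j(\rho,F),\qquad \dot H=-v-\Psi(\rho,F), &\qquad F=E+\nabla H,\\[2pt]
\ell(0)=\ell^0+H(0),\qquad H(T)=h.
\end{array}\right.
\end{equation}
We say that $(\rho,F)$ is \emph{$\varepsilon$-regular} if, at all times, $\varepsilon\le\rho\le1-\varepsilon$ on $V\cup R$ and $|F|\le1/\varepsilon$ on $\BB_0$. The \emph{adjoint field} and the \emph{local energy} are
\begin{equation}\label{gamma}
F^*=\nabla\ell-F,\qquad \gamma_e=c_e\big(\cosh F_e+\cosh F^*_e-2\big)\quad(e\in\BB_0).
\end{equation}
Put $\gamma_{xy}=0$ if $\{x,y\}\notin\BB_0$, and $\gamma_x=\sum_y\gamma_{xy}$.

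Let $J_{xz}=J_{zx}$ be a function on pairs of distinct sites, with $J_{rz}=0$ for $r\in R$. Define
\begin{align}
\DD_\gamma(J)&=\sum_{e=\{x,y\}\in\BB}c_e\sum_{z\in V\setminus e}(J_{xz}-J_{yz})^2+\sum_{x\in V}\gamma_x\sum_{z\in V\setminus\{x\}}J_{xz}^2,\notag\\
\Gamma(\gamma)&=\sup_J\Big\{2\sum_{\{x,y\}\in\BB_0}\gamma_{xy}J_{xy}-\DD_\gamma(J)\Big\}.\label{Gamma}
\end{align}
This is the Dirichlet form of two exclusion particles, stopped when one of them enters a reservoir or is killed, a particle at $x$ being killed at rate $\gamma_x$. So $\Gamma(\gamma)$ is the Green form of this pair evaluated at $\gamma$, and $0\le\Gamma(\gamma)\le\frac12\sum_e\gamma_e$. Our main result is the following.

\begin{teo}[Upper bound]\label{t2}
Consider any network and any observable.
\begin{enumerate}
\item[i)] The equations \eqref{mft} have a solution.
\item[ii)] If a solution is $\varepsilon$-regular, then
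\[
\Sc_X(\rho,F)\;\le\;\Ac(X)\;\le\;\log\EE\,e^X\;\le\;\Sc_X(\rho,F)+K\int_0^T\Gamma(\gamma(t))\,dt,
\]
where $K$ depends only on $\varepsilon$.
\item[iii)] Suppose that $E=0$ on $\BB_0$ and $E_{rx}(t)=\lambda_r(t)$ for $r\in R$. Then every solution is $\varepsilon$-regular, with $\varepsilon$ depending only on an upper bound for $|\lambda_r(t)|$, $|\ell_r|$, $\|\ell^0\|_\infty$, $\|h\|_\infty$ and $\int_0^T\|v\|_\infty dt$.
\end{enumerate}
\end{teo}

The error should be compared with the total energy $\int_0^T\sum_e\gamma_e\,dt$. This can be done with one particle quantities. For $1\le k<|V|$, let $\Rc_k(x)$ be the smallest number such that at least $k$ other sites lie within effective resistance $\Rc_k(x)$ of $x$. Resistances are computed with the interior bonds only.

\begin{prop}\label{p1}
For all nonnegative weights $\gamma$ on $\BB_0$,
\[
\Gamma(\gamma)\le2\sum_{x,z\in V}\gamma_{xz}\min_{1\le k<|V|}\Big\{\frac1k+\gamma_z\,\Rc_k(x)\Big\}.
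\]
\end{prop}

On a connected graph with unit conductances, $\Rc_k\le k$. Hence $\Gamma(\gamma)=o(\sum_e\gamma_e)$ as soon as $|V|\to\infty$ and $\max_z\gamma_z\to0$, with no assumption on the geometry. Slow interior bonds are allowed too: a bond with a large jump of $\rho$ contributes little if $\gamma_z\Rc_k(x)$ is small there for some large $k$.

In a box of side $N$ in $\mathbb Z^d$, the largest effective resistance is $O(N)$, $O(\log N)$ or $O(1)$, for $d=1$, $d=2$ or $d\ge3$ \cite{crrst}. If $F$ and $\nabla\rho$ are $O(1/N)$ on $\BB_0$, then $\gamma_e=O(N^{-2})$. Taking $k=|V|-1$ and multiplying by the time $N^2$ gives \eqref{gd}.

\subsection{Many reservoirs}
Assume that every site is joined to some reservoir by a path of bonds. Given $\lambda\in\RR^R$, let $E_{rx}=\lambda_r$ for $r\in R$, and $E=0$ on $\BB_0$. The joint cumulant generating function of the currents out of the reservoirs, and its value according to the additivity principle, are
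\[
\Lambda(\lambda)=\lim_{T\to\infty}\frac1T\log\EE\,e^{\<E,Q(T)\>},\qquad
A(\lambda)=\sup_{\rho\in(0,1)^V}\ \inf_{H\in\RR^V}\HH(\rho,E+\nabla H).
\]
By the Perron--Frobenius theorem, the limit exists and does not depend on $\rho^0$.

\begin{teo}[Additivity principle]\label{t3}
There exist $\rho$ and $F=E+\nabla H$ with $\dv j(\rho,F)=0$ and $\Psi(\rho,F)=0$, for which
\[
\HH(\rho,F)\;\le\;A(\lambda)\;\le\;\Lambda(\lambda)\;\le\;\HH(\rho,F)+K\,\Gamma(\gamma).
\]
The constant $K$ depends only on an upper bound for $|\lambda_r|$ and $|\ell_r|$, $r\in R$.
\end{teo}

For example, take a fixed connected graph, replace each edge by a path of $N$ unit bonds, and attach reservoirs to the original vertices with arbitrary conductances. Then $\Lambda=A+O(N^{-2})$, as we check in Section \ref{s7}. The next statement shows that $\Gamma$ cannot be replaced by a quantity of smaller order.

\begin{prop}[Sharpness]\label{p2}
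Fix a network as above with $\rho_r=1/2$ for all $r$, and replace $\lambda$ by $s\lambda$. One can take $\rho\equiv1/2$ in Theorem \ref{t3}, and then $\Lambda-\HH(\rho,F)=\frac1{16}\Gamma(\gamma)+O(s^5)$ as $s\to0$. Here $\Gamma(\gamma)$ has order $s^4$, unless the harmonic extension of $\lambda$ is constant across every interior bond.
\end{prop}

\subsection{Slow boundary}
Consider the model of \cite{bmns} with $\theta=1$, and speed up time by $N^2$. Let
\[
X_N=\sum_xh(\tfrac xN)\eta_x(T)+\int_0^T\Big\{\sum_xv(s,\tfrac xN)\eta_x+Nw_0(s)\eta_1+Nw_1(s)\eta_{N-1}\Big\}ds+\int_0^T\lambda(s)\,dQ_{0,1}(s).
\]
The initial profile is $\rho^0(x/N)$. Write $\jj=-\partial_u\rho+2\chi\,\partial_uH$, $a_0=\lambda+H(\cdot,0)$, $a_1=H(\cdot,1)$, $\zeta_0=\alpha$ and $\zeta_1=\beta$. The continuum MFT equations on $[0,T]\times[0,1]$ are, with $i\in\{0,1\}$,
\begin{equation}\label{cont}
\left\{
\begin{array}{ll}
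\partial_s\rho+\partial_u\jj=0,\\[2pt]
(-1)^i\,\jj=c\big\{\zeta_i(1-\rho)e^{a_i}-\rho(1-\zeta_i)e^{-a_i}\big\}&\text{at }u=i,\\[2pt]
\partial_sH+\partial_u^2H+(1-2\rho)(\partial_uH)^2=-v,\\[2pt]
(-1)^i\,\partial_uH=c\big\{\zeta_i(e^{a_i}-1)+(1-\zeta_i)(1-e^{-a_i})\big\}-w_i&\text{at }u=i,\\[2pt]
\ell(0,\cdot)=\ell^0+H(0,\cdot),\qquad H(T,\cdot)=h.
\end{array}\right.
\end{equation}
Every smooth solution of the first two lines with $0<\rho<1$ occurs for some observable and initial profile, since the last three lines can be read as definitions of $v$, $w_i$, $\rho^0$ and $h$. With $\phi(a)=ae^a-e^a+1$, put
\begin{align*}
\mathcal X&=\int_0^1h\,\rho(T,\cdot)\,du+\int_0^T\Big\{\int_0^1v\rho\,du+\sum_iw_i\,\rho(s,i)+\lambda\,\jj(s,0)\Big\}ds,\\
I&=\int_0^1\Ent(\rho(0,u)|\rho^0(u))\,du+\int_0^T\!\!\int_0^1\chi\,(\partial_uH)^2\,du\,ds\\
&\qquad+c\int_0^T\sum_i\big\{\zeta_i(1-\rho(s,i))\phi(a_i)+\rho(s,i)(1-\zeta_i)\phi(-a_i)\big\}\,ds.
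\end{align*}

\begin{teo}[Large deviations up to a bounded factor]\label{t4}
Let $\lambda$ be continuous, and let $(\rho,H)$ be a $C^3$ solution of \eqref{cont} with $\rho,\alpha,\beta\in[\varepsilon,1-\varepsilon]$. Then, for all $N\ge4$,
\[
\big|\log\EE\,e^{X_N}-N(\mathcal X-I)\big|\le K(1+T).
\]
The constant $K$ depends only on $\varepsilon$, $c$, $\|\lambda\|_\infty$ and the $C^3$ norms of $\rho$ and $H$.
\end{teo}

\section{Proof of Theorem \ref{t1}}\label{s3}

Let $X_t$ be the sum of the two integrals in \eqref{obs}, taken up to time $t$, and let
\[
m_t(\eta)=\EE\big[e^{X_t}\mathbf 1\{\eta(t)=\eta\}\big]>0.
\]
Let $L^F$ be the generator obtained from $L$ by multiplying the rate of each jump $x\to y$ by $e^{F_{xy}}$. Take $H\in C^1([0,T];\RR^V)$, and put $m_t^H(\eta)=m_t(\eta)e^{H(t)\cdot\eta}$ and $F=E+\nabla H$. The Feynman--Kac formula gives, for every $\varphi$,
\begin{equation}\label{FK}
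\frac d{dt}\sum_\eta m_t^H\varphi=\sum_\eta m_t^H\Big\{L^F\varphi+\big[\HH(\eta,F)+(v+\dot H)\cdot\eta\big]\varphi\Big\}.
\end{equation}
Since $\HH$ is a polynomial of degree two in its first argument, for every $\rho$ we have
\begin{equation}\label{expand}
\HH(\eta,F)=\HH(\rho,F)+\Psi(\rho,F)\cdot\bar\eta-2\sum_{\{x,y\}\in\BB_0}c_{xy}(\cosh F_{xy}-1)\,\bar\eta_x\bar\eta_y .
\end{equation}
The next lemma gives a sign to the last term. Its proof comes after that of the theorem.

\begin{lema}\label{negative}
For all $t$ and all $H\in\RR^V$, distinct occupation variables have nonpositive covariance under the probability measure proportional to $m_t(\eta)e^{H\cdot\eta}$.
\end{lema}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix a trajectory $(\rho,F)$ and write $j=j(\rho,F)$. Define
\[
U(t,H)=\log\sum_\eta m_t(\eta)e^{H\cdot\eta},\qquad S(t)=\min_H\big\{U(t,H)-H\cdot\rho(t)\big\}.
\]
Since $m_t$ has full support, the minimum is attained at a unique point $H(t)$, which is $C^1$ in $t$. The measure tilted by $H(t)$ has mean $\rho(t)$. Put $F'=E+\nabla H(t)$. By \eqref{FK}, \eqref{expand} and Lemma \ref{negative},
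\[
(\partial_tU)(t,H(t))\ge\HH(\rho,F')+v\cdot\rho .
\]
Moreover $H\cdot\dot\rho=\<\nabla H,j\>=\<F'-E,j\>$. Therefore
\[
\dot S\ge\HH(\rho,F')-\<F',j\>+\<E,j\>+v\cdot\rho\ge-\II(\rho,F)+\<E,j\>+v\cdot\rho .
\]
The last step holds because the convex function $F'\mapsto\HH(\rho,F')-\<F',j\>$ has a critical point at $F$. To conclude, integrate in time and use that $S(0)=-\Ent(\rho(0)|\rho^0)$ and $\log\EE e^X=U(T,h)\ge S(T)+h\cdot\rho(T)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{negative}]
A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. We use three facts from \cite[Sections 3 and 4]{bbl}, for polynomials $g$ with nonnegative coefficients and degree at most one in each variable.
\begin{enumerate}
\item[(a)] Stability is preserved by multiplying a variable by a positive number, by fixing a variable at a positive value, and by nonzero limits.
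\item[(b)] If $g$ is stable, $0\le p\le1$, and $g^{xy}$ is obtained by exchanging $z_x$ and $z_y$, then $(1-p)g+pg^{xy}$ is stable \cite[Theorem 4.20]{bbl}.
\item[(c)] If $g$ is stable, then $\partial_xg\,\partial_yg\ge g\,\partial_x\partial_yg$ at every real point.
\end{enumerate}
By (c) at the point $z=e^H$, it suffices to show that $g_t(z)=\sum_\eta m_t(\eta)\prod_xz_x^{\eta_x}$ is stable. This is clear for $t=0$.

The linear equation \eqref{FK}, with $H=0$, has one term for each site and one for each bond. So $g_t$ is a limit of compositions of the following steps, where $\tau\to0$ is the time step and $p=\tau c_e$.

For a site $x$, multiply $z_x$ by $e^{\tau v_x}$. This preserves stability by (a).

For an interior bond $\{x,y\}$, replace $g$ by
\[
(1-p)\,g(z_x,z_y)+p\,g(e^{E_{xy}}z_y,\,e^{-E_{xy}}z_x).
\]
This is (b) applied to $g(w_x,e^{-E_{xy}}w_y)$, followed by the substitution $w_x=z_x$, $w_y=e^{E_{xy}}z_y$.

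For a bond $\{r,x\}$ with $r\in R$, replace $g$ by
\[
(1-p)\,g+p\,(1-\rho_r+\rho_re^{E_{rx}}z_x)\,g\big|_{z_x=e^{-E_{rx}}}.
\]
This is (b) applied to the variables $z_x$ and $w$ of the stable polynomial $g(z)(1-\rho_r+\rho_re^{E_{rx}}w)$, followed by fixing $w=e^{-E_{rx}}$.
\end{proof}

\section{Proof of the upper bound}\label{s4}

In this section and the next, $K$ denotes positive constants that depend only on $\varepsilon$. From the definition of $F^*$,
\[
\rho_x(1-\rho_y)e^{F_{xy}}=\rho_y(1-\rho_x)e^{F^*_{yx}}.
\]
Substituting this in $\HH$ and $\Psi$, bond by bond, gives
\begin{equation}\label{adjoint}
\HH(\rho,F^*)=\HH(\rho,F),\qquad\Psi_x(\rho,F^*)-\Psi_x(\rho,F)=-\chi_x^{-1}\,(\dv j(\rho,F))_x .
\end{equation}
For $e=\{x,y\}\in\BB$, put
\[
\kappa_e=\frac{c_e}2\big\{\rho_x(1-\rho_y)e^{F_{xy}}+\rho_y(1-\rho_x)e^{-F_{xy}}\big\}.
\]
If $e\in\BB_0$, let $f_\xi$ be the function $f$ with $(\eta_x,\eta_y)$ set equal to $\xi$, and let $D_e(f)=\int(f_{10}-f_{01})^2d\nu_\rho$. If $e=\{x,r\}$ with $r\in R$, let $f_i$ be $f$ with $\eta_x$ set equal to $i$, and let $D_e(f)=\int(f_1-f_0)^2d\nu_\rho$.

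\begin{lema}[Replacement Lemma]\label{replacement}
Let $(\rho,F)$ be a time independent $\varepsilon$-regular pair. For every $f>0$ with $\int f^2d\nu_\rho=1$,
\[
-\sum_{\{x,y\}\in\BB_0}\gamma_{xy}\int\bar\eta_x\bar\eta_y\,f^2\,d\nu_\rho\;\le\;\sum_{e\in\BB}\kappa_eD_e(f)+K\,\Gamma(\gamma).
\]
\end{lema}

We prove it in Section \ref{s5}. Here we deduce a version of the upper bound for approximate solutions of \eqref{mft}. Together with Theorem \ref{t1}, it implies Theorem \ref{t2} ii).

\begin{prop}\label{approx}
Let $\rho$ and $H$ be $C^1$ in time, with $\ell(0)=\ell^0+H(0)$ and $H(T)=h$. Put $F=E+\nabla H$, and suppose that $(\rho,F)$ is $\varepsilon$-regular. With $\delta=\dot\rho+\dv j(\rho,F)$ and $\delta'=\dot H+v+\Psi(\rho,F)$,
\[
\log\EE\,e^X\le\Sc_X(\rho,F)-\int_0^TH\cdot\delta\,dt+K\int_0^T\big\{\Gamma(\gamma)+\|\delta\|_1+\|\delta'\|_1\big\}\,dt .
\]
\end{prop}

\begin{proof}
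Write $\nu_t=\nu_{\rho(t)}$. By the initial condition, $m_0^H=e^{Z(0)}\nu_0$ with $Z(0)=H(0)\cdot\rho(0)-\Ent(\rho(0)|\rho^0)$. Let
\[
Z(t)=Z(0)+\int_0^t\big\{\HH(\rho,F)+(v+\dot H)\cdot\rho\big\}\,ds,\qquad f_t=e^{-Z(t)}\,\frac{m_t^H}{\nu_t}.
\]
An integration by parts gives $Z(T)=\Sc_X(\rho,F)-\int_0^TH\cdot\delta\,dt$. Also $f_0=1$, and by Cauchy--Schwarz
\begin{equation}\label{CS}
\log\EE\,e^X=Z(T)+\log\int f_T\,d\nu_T\le Z(T)+\frac12\log\int f_T^2\,d\nu_T .
\end{equation}
By \eqref{FK} and \eqref{expand}, the measure $f_t\nu_t$ evolves under $L^F+W$, where
\begin{equation}\label{W}
W=\delta'\cdot\bar\eta-2\sum_{\{x,y\}\in\BB_0}c_{xy}(\cosh F_{xy}-1)\,\bar\eta_x\bar\eta_y .
\end{equation}
Let $(L^F)^*$ be the adjoint of $L^F$ in $L^2(\nu_t)$. Differentiating $\sum_\eta(f_t\nu_t)^2/\nu_t$, and writing $2fL^Ff$ as $L^F(f^2)$ minus the carr\'e du champ, we get
\[
\frac d{dt}\int f_t^2\,d\nu_t=-2\sum_e\kappa_eD_e(f_t)+\int\Big\{(L^F)^*1-\frac{\dot\nu_t}{\nu_t}+2W\Big\}f_t^2\,d\nu_t .
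\]
Now $(L^F)^*1=\HH(\eta,F^*)-\HH(\eta,F)$ and $\dot\nu_t/\nu_t=\sum_x\dot\rho_x\bar\eta_x/\chi_x$. Hence \eqref{expand} and \eqref{adjoint} give
\begin{equation}\label{yau}
(L^F)^*1-\frac{\dot\nu_t}{\nu_t}=-\sum_x\frac{\delta_x}{\chi_x}\bar\eta_x-2\sum_{\{x,y\}\in\BB_0}c_{xy}(\cosh F^*_{xy}-\cosh F_{xy})\,\bar\eta_x\bar\eta_y .
\end{equation}
After adding $2W$, the quadratic terms sum to $-2\sum\gamma_{xy}\bar\eta_x\bar\eta_y$. The linear terms are bounded by $K(\|\delta\|_1+\|\delta'\|_1)$. Lemma \ref{replacement}, applied to $f_t$ divided by its norm, yields
\[
\frac d{dt}\log\int f_t^2\,d\nu_t\le K\big\{\Gamma(\gamma)+\|\delta\|_1+\|\delta'\|_1\big\}.
\]
Integrate this and insert the result in \eqref{CS}.
\end{proof}

\section{Replacement Lemma}\label{s5}

Fix $\rho$, $F$ and $f$ as in Lemma \ref{replacement}, and write $\nu=\nu_\rho$ and $D_e=D_e(f)$. For a bond $e=\{x,y\}$, put $g_e=(\ell_y-\ell_x)/2$. Then
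\[
\kappa_e=c_e\sqrt{\chi_x\chi_y}\,\cosh(F_{xy}-g_e),
\]
so $\kappa_e\ge c_e/K$ for every bond. If $e\in\BB_0$, we also have $\gamma_e+2c_e=2c_e\cosh g_e\cosh(F_{xy}-g_e)$. Moreover $2\sqrt{\chi_x\chi_y}\cosh g_e=\rho_x(1-\rho_y)+\rho_y(1-\rho_x)\le1$. Thus, for some $M=M(\varepsilon)\ge1$,
\begin{equation}\label{coeff}
\kappa_e\ge(\gamma_e+2c_e)\chi_x\chi_y,\qquad c_eg_e^2\le\gamma_e\le Mc_e\qquad(e\in\BB_0).
\end{equation}
The lower bound on $\gamma_e$ uses $F_{xy}+F^*_{xy}=2g_e$ and $\cosh a\ge1+a^2/2$.

\subsection{Conditional covariances}
In this section $\eta$ has law $f^2\nu$. Given $\eta$, let $Y_z\in\{-1,1\}$, $z\in V$, be independent with means $\eta_z-\frac12$. Let $\tau_z$, $z\in V$, be independent uniform variables on $[0,1]$, independent of $(\eta,Y)$. At time $s$ we observe $O_z(s)=Y_z\mathbf 1\{\tau_z\le s\}$. For $B\subset V$, let
\[
\FF_s^B=\sigma\big(\tau_z,\,O_z(s):z\in V\setminus B\big).
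\]
The test function that we shall use in \eqref{Gamma} is
\[
J_{xz}=\Big(\int_0^1(1-s)^2\,\EE\Big[\Cov\big(\eta_x,\eta_z\,\big|\,\FF_s^{\{x,z\}}\big)^2\Big]\,ds\Big)^{1/2}.
\]

For an interior bond $e=\{x,y\}$, let $p(s)\in\RR^4$ be the conditional law of $(\eta_x,\eta_y)$ given $\FF_s^e$. Let $\nu^e$ be the law of this pair under $\nu$. Put
\[
q_\xi(s)=\frac{p_\xi(s)}{\nu^e_\xi},\qquad d(s)=\big(\sqrt{q_{10}(s)}-\sqrt{q_{01}(s)}\big)^2,\qquad
\Theta_e=\int_0^12(1-s)\,\EE|p(s)-\nu^e|^2\,ds .
\]
Note that $0\le q_\xi\le\varepsilon^{-2}$. We claim that
\begin{equation}\label{hell}
\EE\,d(s)\le D_e\qquad\text{for all }s.
\end{equation}
Indeed, if we condition on all of $\eta$ outside $e$, then $q_\xi$ becomes $f_\xi^2/\sum_{\xi'}\nu^e_{\xi'}f_{\xi'}^2$, and \eqref{hell} is an equality. The vector $q(s)$ is the conditional expectation of this one given $\FF^e_s$, and the function $(a,b)\mapsto(\sqrt a-\sqrt b)^2$ is convex. This proves the claim.

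Lemma \ref{replacement} follows from two estimates. The first says that a bond can have negative energy only through its conditional covariance. The second says that $J$ is regular.

\begin{lema}\label{onebond}
For every $e=\{x,y\}\in\BB_0$,
\[
\gamma_e\,\EE[\bar\eta_x\bar\eta_y]+\kappa_eD_e\ge K^{-1}\big(c_eD_e+\gamma_e\Theta_e\big)-K\gamma_eJ_{xy}.
\]
\end{lema}

\begin{lema}\label{energy}
We have $\DD_\gamma(J)\le K\big(\sum_{e\in\BB}c_eD_e+\sum_{e\in\BB_0}\gamma_e\Theta_e\big)$.
\end{lema}

\begin{proof}[Proof of Lemma \ref{replacement}]
Sum Lemma \ref{onebond} over $\BB_0$, and add the terms $\kappa_eD_e\ge c_eD_e/K$ of the other bonds. By Lemma \ref{energy},
\[
\sum_{\{x,y\}\in\BB_0}\gamma_{xy}\EE[\bar\eta_x\bar\eta_y]+\sum_{e\in\BB}\kappa_eD_e\ge K^{-1}\DD_\gamma(J)-K\sum_{\{x,y\}\in\BB_0}\gamma_{xy}J_{xy}.
\]
Using the multiple $K^2J/2$ as a test function in \eqref{Gamma}, we see that the right side is at least $-K^3\Gamma(\gamma)/4$.
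\end{proof}

\subsection{Proof of Lemma \ref{onebond}}
Fix $s$, and put $m=\sqrt{q_{10}q_{01}}$ and $\Delta=q_{00}q_{11}-m^2$. Then
\[
\EE[\bar\eta_x\bar\eta_y]=\chi_x\chi_y\,\EE\big[q_{00}+q_{11}-2m-d\big],\qquad\Cov(\eta_x,\eta_y|\FF_s^e)=\chi_x\chi_y\,\Delta .
\]
By \eqref{coeff} and \eqref{hell},
\begin{equation}\label{Phi}
\gamma_e\EE[\bar\eta_x\bar\eta_y]+\kappa_eD_e\ge\chi_x\chi_y\big(c_eD_e+\gamma_e\,\EE\,\Phi\big),\qquad\Phi:=q_{00}+q_{11}-2m+\frac dM .
\end{equation}
We show that, pointwise,
\begin{equation}\label{elem}
\Phi\ge K^{-1}\sum_\xi(q_\xi-1)^2-K|\Delta| .
\end{equation}
Let $m_0=1/(8M)$, and recall that $\sum_\xi\nu^e_\xi q_\xi=1$.

Suppose first that $m<m_0$. Some $q_\xi$ is at least $1$. If it is $q_{00}$ or $q_{11}$, then $\Phi\ge1-2m_0$. If it is $q_{10}$ or $q_{01}$, then the other one of these two is at most $m_0^2$, so $\Phi\ge(1-m_0)^2/M-2m_0$. In both cases $\Phi\ge1/(2M)$. As $q$ is bounded, \eqref{elem} follows.

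Suppose now that $m\ge m_0$, and put $a=\sqrt{q_{00}}$ and $b=\sqrt{q_{11}}$. Since $|ab-m|=|\Delta|/(ab+m)$,
\[
\Phi=(a-b)^2+\frac dM+2(ab-m)\ge(a-b)^2+\frac dM-16M|\Delta| .
\]
The numbers $q_{00}$ and $q_{11}$ are within $K|a-b|$ of $ab$. The numbers $q_{10}$ and $q_{01}$ are within $K\sqrt d$ of $m$. Also $(ab-m)^2\le|\Delta|$. So the four numbers $q_\xi$ are within $K(|a-b|+\sqrt d+|\Delta|^{1/2})$ of each other, and hence of their weighted average $1$. This gives \eqref{elem}.

Finally, insert \eqref{elem} in \eqref{Phi}, and average over $s$ with the probability density $2(1-s)$. We have $|p-\nu^e|^2\le\sum_\xi(q_\xi-1)^2$. By Cauchy--Schwarz,
\[
\int_0^12(1-s)\,\EE\big|\Cov(\eta_x,\eta_y|\FF_s^e)\big|\,ds\le2J_{xy}.
\]
The lemma follows. \qed

\subsection{Proof of Lemma \ref{energy}}
Fix $e=\{x,y\}\in\BB_0$. For $z\in V\setminus e$, let $p^z(s)$ be the conditional law of $(\eta_x,\eta_y)$ given $\FF_s^{e\cup\{z\}}$. Define $u^z(s)\in\RR^4$ by
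\[
u^z_\xi(s)=\Cov\big(\mathbf 1\{(\eta_x,\eta_y)=\xi\},\,\eta_z\,\big|\,\FF_s^{e\cup\{z\}}\big).
\]
Let $b$ be the linear form $b(u)=u_{10}/\nu^e_{10}-u_{01}/\nu^e_{01}$ on $\RR^4$.

\medskip\noindent\emph{Step 1: martingale estimates.} We prove that
\begin{align}
\sum_{z\in V\setminus e}\int_0^1(1-s)^2\,\EE|u^z|^2\,ds&\le\Theta_e,\label{m1}\\
\sum_{z\in V\setminus e}\int_0^1\EE\big[b(u^z)^2+b(p^z)^2|u^z|^2\big]\,ds&\le KD_e.\label{m2}
\end{align}
Let $s_1<\dots<s_n$ be the times $\tau_z$, $z\in V\setminus e$, in increasing order. Put $p_0=p(0)$ and $p_k=p(s_k)$. Given the times, $(p_k)$ is a martingale in the simplex.

Given $\tau_z=s$, we have $p(s-)=p^z(s)$, and $p(s)$ is obtained by conditioning further on $Y_z$. Since $Y_z$ has conditional mean $\eta_z-\frac12$, the covariance of $p(s)-p(s-)$ with $Y_z$, given $\FF_s^{e\cup\{z\}}$, equals $u^z(s)$. The variance of $Y_z$ is at most one. So Cauchy--Schwarz gives, for every linear form $a$ and every function $G\ge0$,
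\begin{equation}\label{jump}
\sum_{z\in V\setminus e}\int_0^1\EE\big[G(s,p^z)\,a(u^z)^2\big]\,ds\le\EE\sum_{k=1}^nG(s_k,p_{k-1})\,a(p_k-p_{k-1})^2 .
\end{equation}
Take $G=(1-s)^2$ and sum over the four coordinate forms. By orthogonality of martingale increments, the right side becomes
\[
\int_0^12(1-s)\,\EE\sum_{k:\,s_k\le s}|p_k-p_{k-1}|^2\,ds=\int_0^12(1-s)\,\EE|p(s)-p(0)|^2\,ds .
\]
This is at most $\Theta_e$, because $p(0)=\EE\,p(s)$. We have proved \eqref{m1}.

Next, $b(p_n)=q_{10}(1)-q_{01}(1)$, so $\EE\,b(p_n)^2\le KD_e$ by \eqref{hell}. Taking $G=1$ and $a=b$ in \eqref{jump} bounds the first term of \eqref{m2}. For the second term, put $B_k=\max_{i\le k}b(p_i)^2$ and $B_{-1}=0$. By \eqref{jump}, this term is at most
\[
\EE\sum_{k=1}^nB_{k-1}|p_k-p_{k-1}|^2=\EE\sum_{i=0}^{n-1}(B_i-B_{i-1})\sum_{k>i}|p_k-p_{k-1}|^2\le\EE B_n\le4\,\EE\,b(p_n)^2 .
\]
We used that the inner sum has conditional expectation at most $1$ at step $i$, since $|p_n|\le1$, and then Doob's inequality. This proves \eqref{m2}.

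\medskip\noindent\emph{Step 2: comparing $J_{xz}$ with $J_{yz}$.} The conditioning in $J_{xz}$ involves $\FF_s^{e\cup\{z\}}$ and the observation at $y$. Since $\tau_y$ is independent of $(\eta,Y)$, only the value of $O_y(s)$ matters. Given $\eta$, it equals $o\in\{-1,0,1\}$ with probability $\pi_o(s)\,\omega_o(\eta_y)$, where
\[
\pi_0(s)=1-s,\qquad\pi_{\pm1}(s)=\frac s2,\qquad\omega_o(i)=1+o\,(i-\tfrac12)\in[\tfrac12,\tfrac32].
\]
For $p$ in the simplex and $\xi=(\xi_1,\xi_2)$, define
\[
Z_o(p)=\sum_\xi p_\xi\,\omega_o(\xi_2),\qquad\mu_o(p)=\frac1{Z_o(p)}\sum_\xi p_\xi\,\omega_o(\xi_2)\,\xi_1,\qquad
\alpha_o(p)_\xi=\frac{\omega_o(\xi_2)\,(\xi_1-\mu_o(p))}{Z_o(p)^{1/2}} .
\]
The maps $\alpha_o$ are bounded and Lipschitz, with absolute constants.

Given $\FF_s^{e\cup\{z\}}$, the outcome $o$ has probability $\pi_oZ_o(p^z)$. By Bayes' rule, the covariance of $\eta_x$ and $\eta_z$ after this outcome is $Z_o(p^z)^{-1/2}\,\alpha_o(p^z)\cdot u^z$. Therefore
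\begin{equation}\label{rep}
J_{xz}^2=\int_0^1(1-s)^2\,\EE\sum_o\pi_o(s)\big(\alpha_o(p^z)\cdot u^z\big)^2\,ds .
\end{equation}
Let $\sigma$ exchange the coordinates $10$ and $01$ of $\RR^4$. The same formula gives $J_{yz}^2$, with $\sigma p^z$ and $\sigma u^z$ in place of $p^z$ and $u^z$.

For every $u\in\RR^4$ we have $u_{10}-u_{01}=\nu^e_{10}\,b(u)+(e^{-2g_e}-1)u_{01}$. Hence $|u-\sigma u|\le K(|b(u)|+|g_e||u|)$, and
\[
|\alpha_o(p)\cdot u-\alpha_o(\sigma p)\cdot\sigma u|\le K\big(|b(u)|+|b(p)||u|+|g_e||u|\big).
\]
Formula \eqref{rep} expresses $J_{xz}$ and $J_{yz}$ as $L^2$ norms for the same measure. The triangle inequality, followed by \eqref{m1}, \eqref{m2} and \eqref{coeff}, gives
\begin{equation}\label{grad}
c_e\sum_{z\in V\setminus e}(J_{xz}-J_{yz})^2\le Kc_e\big(D_e+g_e^2\Theta_e\big)\le K\big(c_eD_e+\gamma_e\Theta_e\big).
\end{equation}

\medskip\noindent\emph{Step 3: the killing terms.} By \eqref{rep} and \eqref{m1}, $\sum_{z\in V\setminus e}(J_{xz}^2+J_{yz}^2)\le K\Theta_e$. Also $J_{xy}^2\le K\Theta_e$, because the covariance is a Lipschitz function of $p$ that vanishes at $\nu^e$. Multiplying by $\gamma_e$ and summing over $\BB_0$,
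\begin{equation}\label{mass}
\sum_x\gamma_x\sum_{z\ne x}J_{xz}^2\le K\sum_{e\in\BB_0}\gamma_e\Theta_e .
\end{equation}
It remains to treat a bond $e=\{x,r\}$ with $r\in R$. Apply the argument that gave \eqref{jump} to the scalar martingale $\EE[\eta_x|\FF_s^{\{x\}}]$. It shows that $\sum_{z\ne x}J_{xz}^2$ is at most the variance of $\EE[\eta_x|\FF_1^{\{x\}}]$. By Jensen's inequality,
\[
\sum_{z\ne x}J_{xz}^2\le\EE\Big[\big(\EE[\eta_x\,|\,\eta_z,\,z\ne x]-\rho_x\big)^2\Big]
=\int\frac{\chi_x^2\,(f_1^2-f_0^2)^2}{\rho_xf_1^2+(1-\rho_x)f_0^2}\,d\nu\le KD_e .
\]
Together with \eqref{grad} and \eqref{mass}, this proves the lemma. \qed

\section{Solutions of the MFT equations}\label{s6}

Put $G=\ell-H$, so that $G_r=\ell_r$ on $R$ and $F^*=\nabla G-E$. Since $\dot\ell_x=\dot\rho_x/\chi_x$, the identity \eqref{adjoint} shows that \eqref{mft} is equivalent to
\begin{equation}\label{HG}
\left\{
\begin{array}{ll}
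-\dot H=v+\Psi(\rho,E+\nabla H),&H(T)=h,\\[2pt]
\phantom{-}\dot G=v+\Psi(\rho,\nabla G-E),&G(0)=\ell^0,
\end{array}\right.
\qquad\rho=\frac1{1+e^{-H-G}} .
\end{equation}
Each summand of $\Psi_x(\rho,F)$ is increasing in $F_{xy}$ and vanishes at $F_{xy}=0$. So both equations obey a maximum principle.

\begin{proof}[Proof of Theorem \ref{t2} i) and iii)]
Fix a continuous $\rho:[0,T]\to[0,1]^V$, and consider the two differential equations in \eqref{HG}. At a site $x$ where $H$ attains its maximum over $V\cup R$,
\[
\Psi_x(\rho,E+\nabla H)\le\sum_yc_{xy}\big(e^{|E_{xy}|}-1\big).
\]
The opposite bound holds at a minimum, and the same is true for $G$. Hence both equations have solutions on $[0,T]$, which are bounded and Lipschitz uniformly in $\rho$. The map $\rho\mapsto(1+e^{-H-G})^{-1}$ is therefore continuous and compact on $C([0,T];[0,1]^V)$. By Schauder's theorem it has a fixed point. This proves i).

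Under the hypothesis of iii), change the values on $R$ to
\begin{equation}\label{gauge}
H_r=-\lambda_r,\qquad G_r=\ell_r+\lambda_r .
\end{equation}
Then $F=\nabla H$ and $F^*=\nabla G$. Now $\Psi_x\le0$ at a maximum and $\Psi_x\ge0$ at a minimum. So $|H|$ and $|G|$ are bounded by the largest absolute value of their boundary, terminal or initial data, plus $\int_0^T\|v\|_\infty dt$. This bounds $\ell=H+G$ and $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Use the boundary values \eqref{gauge}. Let $(H,G)$ range over the box
\[
[\min_RH,\max_RH]^V\times[\min_RG,\max_RG]^V,
\]
and set $\rho=(1+e^{-H-G})^{-1}$. Consider the continuous vector field $(\Psi(\rho,\nabla H),\Psi(\rho,\nabla G))$. Each of its components is nonpositive on the corresponding upper face of the box, and nonnegative on the lower face. By the Poincar\'e--Miranda theorem, it has a zero. At this zero, \eqref{adjoint} gives $\dv j(\rho,F)=0$. The pair $(\rho,F)$ is $\varepsilon$-regular, with $\varepsilon$ depending only on the bounds in the statement.

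We return to the convention $H=0$ on $R$. The pair $(\rho,H)$ is a constant solution of \eqref{mft} for the data $E$, $v=0$, $h=H$ and $\ell^0=G$. Since $\<\nabla H,j\>=0$, its value is $\Sc_X=T\HH(\rho,F)+O(1)$ as $T\to\infty$. The term $h\cdot\eta(T)$ is bounded. Hence Theorem \ref{t2} ii) gives $\Lambda\le\HH(\rho,F)+K\Gamma(\gamma)$.

For any profile $\rho'\in(0,1)^V$, the function $H'\mapsto\HH(\rho',E+\nabla H')$ is convex. It tends to infinity at infinity, since every site is joined to a reservoir. Its minimizers are the points where $\dv j=0$. Taking $\rho'=\rho$ shows that $\HH(\rho,F)\le A(\lambda)$. For general $\rho'$, a minimizer defines a constant trajectory, and Theorem \ref{t1} gives $\Lambda\ge\inf_{H'}\HH(\rho',E+\nabla H')$. So $\Lambda\ge A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
For $\rho\equiv1/2$, both stationary equations read $\sum_yc_{xy}\sinh F_{xy}=0$. They are solved by the minimizer of $\sum_ec_e\cosh F_e$ over $H$. This field $F$ equals $-s$ times the gradient of the harmonic extension of $\lambda$, up to $O(s^3)$. Also $F^*=-F$, so $\gamma_e=2c_e(\cosh F_e-1)=O(s^2)$.

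By \eqref{yau}, $\nu=\nu_{1/2}$ is invariant for $L^F$. By \eqref{W}, $\Lambda-\HH(\rho,F)$ is the principal eigenvalue of $L^F+W$, where $W=-\sum\gamma_{xy}\bar\eta_x\bar\eta_y$ has mean zero. Second order perturbation theory gives
\[
\Lambda-\HH(\rho,F)=\int W\,(-L^F)^{-1}W\,d\nu+O(s^6)=\int W\,(-L)^{-1}W\,d\nu+O(s^5).
\]
The functions $4\bar\eta_x\bar\eta_z$ are orthonormal. On their span, the Dirichlet form of $L$ is $\DD_0$, the form $\DD_\gamma$ without its last term, and $\DD_0$ is positive definite. The last integral is thus $\frac1{16}$ times the supremum \eqref{Gamma} with $\DD_0$ in place of $\DD_\gamma$. That supremum has order $\|\gamma\|^2$, and it differs from $\Gamma(\gamma)$ by $O(s^6)$.
\end{proof}

\section{Estimates of the error term}\label{s7}

\subsection{Proof of Proposition \ref{p1}}
Fix $J$. Put $c_z=\sum_{x\in V}c_{xz}$. Extend $J$ to the diagonal by $J_{zz}=c_z^{-1}\sum_{x\in V}c_{xz}J_{xz}$, or by $0$ if $c_z=0$. Let
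\[
\mathcal E_z=\sum_{\{x,y\}\in\BB_0}c_{xy}(J_{xz}-J_{yz})^2,\qquad n_z^2=\sum_{x\in V\setminus\{z\}}J_{xz}^2 .
\]
The bonds containing $z$ contribute to $\mathcal E_z$ the amount
\[
\frac1{2c_z}\sum_{x\ne y}c_{xz}c_{yz}(J_{xz}-J_{yz})^2\le\frac2{c_z}\sum_{x\ne y}c_{xz}c_{yz}(J_{xz}-J_{xy})^2\le2\sum_yc_{yz}\sum_{x\notin\{y,z\}}(J_{zx}-J_{yx})^2 ,
\]
where all indices run over $V$. Summing over $z$ and adding the other bonds, we get $\sum_z\mathcal E_z\le5\DD_0(J)$. Hence
\begin{equation}\label{oneparticle}
\sum_z\Big(\frac15\mathcal E_z+\gamma_zn_z^2\Big)\le\DD_\gamma(J).
\end{equation}
For each ordered pair $(x,z)$ with $\gamma_{xz}>0$, choose $k=k(x,z)$. Counting $x$ itself, at least $k$ sites $w\ne z$ lie within resistance $\Rc_k(x)$ of $x$. For each of them, $J_{xz}\le J_{wz}+(\Rc_k(x)\mathcal E_z)^{1/2}$. Averaging over $k$ such sites,
\[
J_{xz}\le\frac{n_z}{\sqrt k}+\big(\Rc_k(x)\,\mathcal E_z\big)^{1/2}.
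\]
Multiply by $\gamma_{xz}$, sum over $x$, and use the inequalities of Cauchy--Schwarz and Young:
\[
\sum_x\gamma_{xz}J_{xz}\le\gamma_zn_z^2+\frac15\mathcal E_z+\sum_x\gamma_{xz}\Big\{\frac1{4k}+\frac54\gamma_z\Rc_k(x)\Big\}.
\]
Summing over $z$ and using \eqref{oneparticle} completes the proof. \qed

\subsection{Subdivided graphs}
We check the example that follows Theorem \ref{t3}. For $\rho\in[0,1]$, the expression $(1-\rho)(e^a-1)+\rho(1-e^{-a})$ equals $ae^u$ with $|u|\le|a|$. At a site inside one of the paths, the equation $\Psi_x(\rho,\nabla H)=0$ therefore shows that the two adjacent increments $a,a'$ of $H$ have the same sign. It also shows that $|a'|\le|a|e^{|a|+|a'|}$, and conversely.

So $H$ is monotone along the path. Being bounded, it has bounded variation there. All its increments along the path are then comparable, and hence $O(1/N)$. The same holds for $G$. Thus $\gamma_e=O(N^{-2})$, and Proposition \ref{p1} with $k=|V|-1$ gives $\Gamma(\gamma)=O(N^{-2})$.

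\subsection{Proof of Theorem \ref{t4}}
Constants may now depend on the quantities listed in the theorem. We go back to the original time $t=N^2s$. The observable has $E_{0,1}=\lambda$, and $E=0$ on the other bonds. Its potential is $N^{-2}v(s,x/N)$, plus $w_0/N$ at the site $1$ and $w_1/N$ at the site $N-1$. For $x\in V$, set
\[
\rho_x(t)=\rho(s,x/N),\qquad H_x(t)=H(s,x/N),\qquad F=E+\nabla H.
\]
The initial and terminal conditions of \eqref{mft} hold exactly.

On interior bonds $F=O(1/N)$, and Taylor's formula at the midpoint gives
\[
j_{x,x+1}=N^{-1}\jj\big(s,(x+\tfrac12)/N\big)+O(N^{-3}).
\]
By the second line of \eqref{cont}, $j_{0,1}=N^{-1}\jj(s,0)+O(N^{-2})$ and $j_{N-1,N}=N^{-1}\jj(s,1)+O(N^{-2})$. For $2\le x\le N-2$,
\[
\Psi_x(\rho,F)=N^{-2}\big\{\partial_u^2H+(1-2\rho)(\partial_uH)^2\big\}(s,x/N)+O(N^{-3}).
\]
At the two end sites, the fourth line of \eqref{cont} gives $\Psi_1=-w_0/N+O(N^{-2})$ and $\Psi_{N-1}=-w_1/N+O(N^{-2})$. The residuals of Proposition \ref{approx} are therefore $O(N^{-3})$ in the bulk and $O(N^{-2})$ at the two ends. So
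\[
\|\delta\|_1+\|\delta'\|_1\le KN^{-2}.
\]
Comparing Riemann sums with integrals, we also find
\[
\Sc_X(\rho,F)=N(\mathcal X-I)+O(1+T).
\]
Since $\gamma_e\le KN^{-2}$, Proposition \ref{p1} with $k=N-2$ gives $\Gamma(\gamma)\le KN^{-2}$. The time horizon is $N^2T$, so Proposition \ref{approx} proves the upper bound.

For the lower bound we need an exact trajectory. Put
\[
\tilde j_{x,x+1}=j_{x,x+1}-\sum_{1\le y\le x}\delta_y,\qquad0\le x\le N-1 .
\]
Then $\dot\rho=-\dv\tilde j$, $\tilde j_{0,1}=j_{0,1}$ and $|\tilde j-j|\le KN^{-2}$. On each bond, $F_e\mapsto j_e$ is an increasing bijection of $\RR$ with derivative at least $c_e/K$. Hence $\tilde j=j(\rho,\tilde F)$ for a continuous field $\tilde F$ with $|\tilde F_e-F_e|\le KN^{-2}/c_e$. In particular, $\tilde F$ is $O(1/N)$ on interior bonds and $O(1)$ on the two boundary bonds.

The derivative of the cost of a bond with respect to its current is the field on that bond. So $|\II(\rho,\tilde F)-\II(\rho,F)|\le KN^{-2}$, and $\Sc_X(\rho,\tilde F)\ge\Sc_X(\rho,F)-KT$. Theorem \ref{t1}, applied to the trajectory $(\rho,\tilde F)$, finishes the proof. \qed

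\end{document}
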